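# Proximal Mediation Analysis without Bridge Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proximal methods handle an unmeasured treatment-induced confounder by solving for bridge functions. For the standard continuous proxy models these functions need not exist: Gaussian measurement error with a logistic outcome already rules them out. We show that in these models they are not needed. Suppose one proxy follows an exponential family, or is a transformation of the confounder plus supersmooth noise, with the transformations, base measure and noise law all unknown. If a second proxy is complete, then the measurement mechanism and the distribution of a light-tailed confounder of any finite dimension are identified. This identifies the interventional effects and gives the same sharp bounds on natural effects as observing the confounder. In the exponential family case, a three-level variable generically replaces the second proxy, and the mediator and outcome can serve as that variable. We also construct a consistent estimator for a scalar confounder. The main tool is a uniqueness theorem for parametrizations of entire curves.

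## 1 Introduction

The purpose of mediation analysis is to learn how much of a treatment's effect passes through a given intermediate variable. A major obstacle is a confounder of the mediator and the outcome that is itself affected by treatment. Natural direct and indirect effects are then not point identified (Avin et al., 2005). If the confounder is measured, one can turn to interventional effects (VanderWeele et al., 2014), although these need not reflect individual-level mechanisms (Miles, 2023). Alternatively, one can bound the natural effects (Miles et al., 2017; Levis and Bonvini, 2026).

Zhang, Shan and Li (2026) considered an unmeasured confounder with two proxies. They identified interventional effects by adapting proximal causal inference (Miao et al., 2018; Dukes et al., 2023; Cui et al., 2024). Wu et al. (2026) treated path-specific effects in a related way. These results require completeness and a bridge function. Completeness is usually justified by exponential families (Newey and Powell, 2003) or additive errors (D'Haultfœuille, 2011). Yet in those models a bridge function is a severe requirement. With Gaussian error, a square-integrable outcome bridge forces the latent outcome regression to be an entire function. Moreover, the bridge formulas return averages over the confounder, whereas sharp bounds on natural effects depend on its distribution.

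Existing methods that recover this distribution ask for more information. Some take the measurement mechanism as known (Kuroki and Pearl, 2014; Vollmer et al., 2026). Others use three conditionally independent measurements (Hu and Schennach, 2008; Deaner, 2023; Guo et al., 2026). A third group assumes errors that are additive on a known scale (Kotlarski, 1967; Schennach and Hu, 2013; Gassiat et al., 2022; Hälvä et al., 2021). The scale matters, since there is rarely a reason to believe that wealth, or any specified function of it, equals socioeconomic status plus independent noise. Unknown transformations appear in the post-nonlinear model of Zhang and Hyvärinen (2009), but there the cause is observed.

This paper makes three contributions. First, we prove that in both standard proxy models, with the scale unknown, two measurements identify the latent distribution. No bridge function or third measurement is used, and the second proxy, mediator and outcome have no prescribed functional form. Interventional effects and sharp bounds on natural effects follow. Second, for exponential families we replace completeness by a condition that generically holds for a three-level variable, whatever the dimension of the confounder. Third, we give a consistent estimator for a scalar confounder.

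The new step is the recovery of the scale by analytic continuation. Once the scale is known, we adapt the Hadamard factorization argument of Gassiat et al. (2022). The optimal transport form of the natural effect bounds is that of Levis and Bonvini (2026), and our addition is to identify its inputs when the confounder is hidden.

Section 2 contains the identification results and Section 3 the estimator. Section 4 gives examples, and Section 5 discusses limitations. Proofs are in the supplementary material.

## 2 Nonparametric identification

### 2.1 Preliminaries

Let $A$ be a binary treatment, $M$ a mediator, $Y$ an outcome and $X$ baseline covariates. The treatment-induced confounders are $L$, which is measured, and $U$, which is not. The proxies are $Z$ and $W$. Write $G(a')$ for a random draw from the law of $M(a')$ given $X$, and put $\psi^{a,a'}=E\{Y(a,G(a'))\}$. The interventional indirect and direct effects are $\psi^{1,1}-\psi^{1,0}$ and $\psi^{1,0}-\psi^{0,0}$.

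**Assumption 1 (Consistency, positivity and latent ignorability).**

(i) $M=M(A)$ and $Y=Y(A,M)$.

(ii) $f(a\mid X)>0$, and $M$ has a density $f(m\mid A,U,L,X)>0$ with respect to a fixed $\sigma$-finite measure.

(iii) $Y(a,m)\perp A\mid X$, $M(a)\perp A\mid X$, and $Y(a,m)\perp M\mid A,U,L,X$.

We suppose throughout that $E(Y^2)<\infty$ and that the integrals below converge absolutely. By VanderWeele et al. (2014),

$$
\psi^{a,a'}=E\left[\int E\{\xi(m;A,L,X)\mid A=a,X\}\,f(m\mid a',X)\,dm\right],\tag{1}
$$

where $\xi(m;a,l,x)=\int E(Y\mid a,u,l,m,x)\,P(du\mid a,l,x)$.

Only $\xi$ involves $U$, so we work within a stratum of $(A,L,X)$ and omit it from the notation. The target becomes
$$\xi(m)=E\{\mu(m,U)\},\qquad \mu(m,u)=E(Y\mid M=m,U=u).$$
The remaining assumptions are imposed in almost every stratum, and every function or constant in them may vary across strata. If $A$ and $L$ are dropped and $M$ is read as the treatment, our results apply equally to the usual proximal problem of identifying $E\{Y(m)\}$.

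The next two conditions are those of Zhang, Shan and Li (2026).

**Assumption 2 (Proxies).** (i) $Z\perp Y\mid U,M$. (ii) $W\perp (M,Z)\mid U$.

**Assumption 3 (Completeness).** For almost every $m$, the following holds given $M=m$: if $g(U)$ is square-integrable and $E\{g(U)\mid Z\}=0$, then $g(U)=0$.

Assumption 2 allows $Z$ to affect $M$ and $W$ to affect $Y$. Those authors further require a solution $h$ or $q$ of

$$
E(Y\mid Z,M)=E\{h(W,M)\mid Z,M\},\qquad 1/f(M\mid W)=E\{q(Z,M)\mid W,M\}.\tag{2}
$$

We do not.

### 2.2 Proximal identification

In place of (2) we restrict how $W$ measures $U$.

**Assumption 4 (Measurement model).** The confounder $U$ has a Lebesgue density on $\mathbb R^d$, and $W$ takes values in a product $\mathcal W$ of $d$ open intervals. For some $T(w)=(T_1(w_1),\dots,T_d(w_d))$ with each $T_j$ continuous and strictly monotone, one of the following holds.

- **(EF)** $P(W\in dw\mid U=u)=\exp\{u^\top T(w)-b(u)\}\,c(dw)$, where the measure $c$ charges every nonempty open subset of $\mathcal W$ and $b$ is the normalizer.
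- **(AN)** $T(W)=U+\varepsilon$ with $\varepsilon\perp U$, and the characteristic function of $\varepsilon$ satisfies $\int|\varphi_\varepsilon(y)|e^{r\|y\|}dy<\infty$ for all $r>0$.

The two forms are separate models, and in each of them $T$, $c$ and the law of $\varepsilon$ are unknown. Since $U$ has no intrinsic units, it may be replaced by any one-to-one function of itself. Thus an unknown one-to-one link between the confounder and the natural parameter, or the location, is covered. The components of $W$ may be dependent given $U$. Form (AN) includes every noise law with a nondegenerate Gaussian component.

Put $\omega=e^{-b}$ under (EF) and $\omega=1$ under (AN).

**Assumption 5 (Tails).** For some $C$ and $\rho\ge1$, $E\{\omega(U)^2e^{r\|U\|}\}\le\exp\{C(1+r^\rho)\}$ for all $r>0$.

Because $b(u)\ge-C'(1+\|u\|)$, the assumption holds with $\rho=1$ for bounded $U$. It holds with some $\rho<2$ when $P(\|U\|>r)\le C'e^{-r^\gamma}$ for some $\gamma>2$. It holds with $\rho=2$ for sub-Gaussian $U$, and for every law of $U$ when (EF) is a Gaussian location family.

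**Theorem 1.** *Suppose two models satisfy Assumptions 2–5, with the same form of Assumption 4 and with $\rho<2$, and give the same law to $(Z,W,M,Y)$. Then each $T_j'$ is an affine function of $T_j$. Moreover, for some invertible diagonal matrix $D$ and some vector $\beta$,*
$$
(U',Z,M,W)\overset d=(DU+\beta,Z,M,W),\qquad (U',M,Y)\overset d=(DU+\beta,M,Y).
$$
*Consequently, under Assumption 1, $\psi^{a,a'}$ is identified for all $a,a'$.*

The idea is as follows. As one coordinate of $w$ varies, the conditional law of $(Z,M)$ given $W=w$ traces an observable curve. On the correct scale, this curve continues analytically to the whole complex plane, and completeness makes the continuation one-to-one. We show that two such parametrizations can differ only by an affine map. The analyticity that obstructs (2) therefore reveals the scale.

At $\rho=2$, a Gaussian component can be exchanged between the confounder and the error. For a scalar confounder this ambiguity leaves the interventional effects unchanged.

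**Theorem 2.** *Under Assumptions 1–5 with $d=1$ and $\rho=2$, $\psi^{a,a'}$ is identified.*

In particular, suppose an unknown monotone transformation of $W$ equals a scalar confounder plus Gaussian error of unknown variance. Then the effects are identified for every latent density, with no tail condition.

### 2.3 Identification with a coarse or absent second proxy

A categorical $Z$ cannot be complete for a continuous $U$. Under (EF), much less is enough. For an observed vector $S$, define

$$
\Lambda(t;B)=E\{e^{t^\top U}\omega(U)\,\mathbb I(S\in B)\},\qquad t\in\mathbb C^d.\tag{3}
$$

**Assumption 6 (Relevance).** For each $j$ and almost every value of $W_{-j}$, fix $t_{-j}=T_{-j}(W_{-j})$ and let $t_j$ range over $\mathbb C$. Then:

(i) the measure $\Lambda(t;\cdot)$ is never zero;

(ii) these measures are proportional for only countably many pairs of distinct values of $t_j$.

Part (i) is analogous to the dependence condition of Gassiat et al. (2022). Assumption 3 implies both parts with $S=(Z,M)$.

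**Theorem 3.** *Suppose $W\perp S\mid U$, and that (EF), Assumption 5 with $\rho<2$ and Assumption 6 hold. Then the law of $(U,S,W)$ is identified up to a coordinatewise affine relabelling of $U$. If $S$ contains $(M,Y)$ and Assumption 1 holds, then $\psi^{a,a'}$ is identified.*

Assumption 6 is generic in the following sense. Call a random function $p\in L^2(P_U)$ *diffuse* if, for each nonzero complex $\phi\in L^2(P_U)$, the event $\int p\phi\,dP_U=0$ has probability zero. An example is a convergent series with independent, continuously distributed coefficients in a basis with dense span.

**Proposition 1.** *Fix a law of $(U,W)$ satisfying (EF) and Assumption 5. For two events $B_1,B_2$, let $p_i(u)=P(S\in B_i\mid U=u)$ be drawn at random, with $p_1$ diffuse and $p_2$ diffuse given $p_1$. Then Assumption 6 holds almost surely.*

Three categories therefore suffice for every $d$. With a binary mediator and outcome, one may take $S=(M,Y)$, $B_1=\{M=0\}$ and $B_2=\{M=Y=1\}$. If $W\perp(M,Y)\mid U$, no second proxy is then needed.

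### 2.4 Natural effects

Let $M$ take finitely many values, and write $V=(L,U)$. We adopt a structural equation model with mutually independent errors, in which $X$ is exogenous and the parents are:

- $X$ for $A$;
- $(A,X)$ for $V$;
- $(A,V,X)$ for each of $Z$ and $W$;
- $(A,V,Z,X)$ for $M$;
- $(A,V,W,M,X)$ for $Y$.

Assume $E|Y(a,m)|<\infty$. Define random vectors $\Phi$ and $\Pi$ by
$$
\Phi_m=E(Y\mid A=1,V=v,M=m,X)\big|_{v=V(1)},\qquad \Pi_m=P(M=m\mid A=0,V=v,X)\big|_{v=V(0)}.
$$

**Theorem 4.** *Suppose Assumption 1 holds, together with the conditions of Theorem 1 or those of Theorem 3 with $S$ containing $(M,Y)$. Then the laws of $(X,\Phi)$ and $(X,\Pi)$ are identified. The sharp identified set for $E\{Y(1,M(0))\}$ consists of the values $E(\Phi^\top\Pi)$ over all joint laws of $(X,\Phi,\Pi)$ with these margins. It equals the identified set that would result from observing $U$.*

*For binary $M$, this set is the interval with endpoints*
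$$
E(\Phi_0)+E\int_0^1Q_\delta(s\mid X)\,Q_\pi(1-s\mid X)\,ds,\qquad E(\Phi_0)+E\int_0^1Q_\delta(s\mid X)\,Q_\pi(s\mid X)\,ds,
$$
*where $Q_\delta$ and $Q_\pi$ are the conditional quantile functions of $\Phi_1-\Phi_0$ and $\Pi_1$.*

Since $E\{Y(1)\}$ and $E\{Y(0)\}$ are identified, sharp bounds on the natural direct and indirect effects follow by subtraction.

## 3 Estimation

Consider one stratum in the setting of Theorem 3, with $d=1$, $W$ continuously distributed and $S=(Z,M,Y)$ finite-valued. The variable $Z$ may be absent. Relabel $U$ so that $T$ is increasing, with $T(w_1)=0$ and $T(w_2)=1$ at two fixed points $w_1<w_2$.

We suppose that a known constant $H$ has the following properties. It bounds $|T|$ and $|U|$. Also, $p_s(u)=P(S=s\mid U=u)$ extends to an $H$-Lipschitz probability vector on $[-H,H]$ that gives each mediator level probability at least $1/H$.

A *candidate* is a triple $\eta=(\tau,\lambda,p)$. Here $\tau$ is nondecreasing with $|\tau|\le H$, $\tau(w_1)=0$ and $\tau(w_2)=1$. Next, $\lambda$ is a probability measure on $[-H,H]$. Finally, $p$ satisfies the restrictions above. The truth is the candidate $\eta_0=(T,\lambda_0,p)$ with $\lambda_0\propto\omega\,dP_U$. Define
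$$
\lambda(du\mid w)\propto e^{u\tau(w)}\lambda(du),\qquad r_s(w)=\int p_s(u)\,\lambda(du\mid w),
$$
$$
D_n(\eta)=\max_s\sup_v\big|P_n[\mathbb I(W\le v)\{\mathbb I(S=s)-r_s(W)\}]\big|,
$$
where $P_n$ is the average over an independent sample of size $n$.

A small $D_n$ is not enough, because candidates that violate Assumption 6(i) can fit exactly. They differ from the truth by having extra complex zeros, which suggests the penalty
$$
J(\lambda)=\sum_\zeta(1+|\zeta|)^{-2}.
$$
The sum runs over the zeros of $\int e^{\zeta u}\lambda(du)$, counted with multiplicity.

Among candidates with $D_n\le n^{-1/3}$, let $\hat\eta$ minimize $J$ to within $1/n$. Let $\hat\mu(m,u)$ be the outcome regression implied by $\hat p$, and put
$$
\hat\xi(m)=P_n\int\hat\mu(m,u)\,\hat\lambda(du\mid W).
$$

**Theorem 5.** *Under these conditions, $\hat\xi(m)\to\xi(m)$ almost surely for every $m$.*

For finite-valued $(L,X)$, substituting $\hat\xi$ and empirical frequencies in (1) gives a strongly consistent estimator of $\psi^{a,a'}$. No quantitative measure of proxy strength has to be specified.

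## 4 Examples

**A model with no bridge function.** Let $U$ be uniform on $(0,1)$, and let $W=\exp(U+e_1)$ and $Z=U+e_2$ with independent standard normal errors. Let $M$ be binary with $P(M=1\mid U)=F(U)$, where $F$ is the standard normal distribution function. Let $Y$ be binary with $P(Y=1\mid U,M)=\operatorname{expit}(U+M)$. Neither $M$ nor $Y$ depends on $(e_1,e_2)$. Both proxies are complete, and Theorem 1 applies.

Suppose (2) had a square-integrable solution $h$. Completeness would give
$$\int h(e^t,1)F'(t-u)\,dt=\operatorname{expit}(u+1)$$
for almost every $u\in(0,1)$. By the Cauchy–Schwarz inequality, the left side extends to an entire function of $u$. The right side has poles, a contradiction.

A square-integrable $q$ would likewise make $1/F$ entire. But $F$ has complex zeros, since it has order two and is not the exponential of a quadratic. So neither bridge function exists.

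**The tail condition.** Suppose $(U,Z,W)$ is jointly Gaussian and $(M,Y)$ is independent of it. Moving part of the error of $W$ into $U$ preserves Assumptions 2–5 and the observed law, but changes the absolute correlation of $U$ with $Z$. Thus Theorem 1 fails at $\rho=2$.

**The relevance condition.** Under (EF) with $d=1$, take a bounded nondegenerate variable $e$. Convolve each measure $\omega(u)P(U\in du,S\in B)$ with the law of $e$, and divide $c(dw)$ by $E\exp\{eT(w)\}$. This changes the latent model but not the law of $(S,W)$. The new model violates Assumption 6(i), since $E\exp(\zeta e)$ has complex zeros. That condition therefore cannot be dropped. Like completeness, it cannot be confirmed from data.

## 5 Discussion

For the two measurement models most often used to justify completeness, we have shown that a hidden treatment-induced confounder can be recovered without bridge functions. The proxies then reveal as much about interventional and natural effects as the confounder itself.

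The results have limits. They exchange the existence of a bridge function for a structural assumption on one proxy, so they neither contain nor are contained in the bridge approach. The transformation $T$ must act coordinatewise, and we have not treated general transformations or heavier tails. Finally, identification rests on analytic continuation, so slow rates should be expected. We prove consistency only in the setting of Section 3, and we give no rates, confidence intervals or numerical algorithm.

## Supplementary material

We use the following standard results.

- **Radó's theorem** (Rudin, 1987, Chapter 12). A continuous function on a plane domain that is holomorphic off its zero set is holomorphic.
- **Hadamard's theorem.** If two nonzero entire functions of order at most $\rho$ have the same zeros with multiplicity, their ratio is the exponential of a polynomial of degree at most $\rho$.
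- **Analytic sets** (Chirka, 1989). The common zero set of a family of entire functions on $\mathbb C^2$, if proper, is a countable union of points and closed irreducible curves. Each such curve is the image of a connected Riemann surface under a holomorphic map that is one-to-one off a countable set.

### S1 A continuation lemma

A *curve* is a family $K=\{K_B\}$ of entire functions on $\mathbb C$. For two curves with the same index set, write $K(\zeta)\parallel K'(\zeta')$ if
$$K_{B_1}(\zeta)K'_{B_2}(\zeta')=K_{B_2}(\zeta)K'_{B_1}(\zeta')\quad\text{for all }B_1,B_2.$$
This relation is transitive whenever the middle term is nonzero. Call $K$ *regular* if:

- **(R1)** $K(\zeta)\ne0$ for every $\zeta$;
- **(R2)** $K(\zeta_1)\parallel K(\zeta_2)$ for only countably many pairs $\zeta_1\neq\zeta_2$;
- **(R3)** there is no zero-free entire function $E_0$ and integer $n$ such that every $K_B/E_0$ is a polynomial of degree at most $n$.

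**Lemma 1.** *Let $K$ be regular and $K'$ any curve. Let $\mathcal P$ be a set of pairs $(\zeta,\zeta')$ with $K(\zeta)\parallel K'(\zeta')$ and $K'(\zeta')\neq0$, having uncountably many distinct first coordinates. Then there is a nonconstant entire function $g$ with $K(g(\zeta'))\parallel K'(\zeta')$ for all $\zeta'$. Moreover, $\zeta=g(\zeta')$ for every pair in $\mathcal P$ whose first coordinate lies outside a countable set.*

*Proof.* The set $N$ where $K'$ vanishes is discrete. The analytic set $\Gamma=\{(\zeta,\zeta'):K(\zeta)\parallel K'(\zeta')\}$ is proper by (R2). Hence some irreducible curve $\Gamma_0\subset\Gamma$ contains pairs of $\mathcal P$ with uncountably many first coordinates. Let $(p,p'):\mathcal X\to\Gamma_0$ be its parametrization by a connected Riemann surface. Then $p$ is nonconstant. So is $p'$, since otherwise uncountably many values of $K$ would be mutually proportional.

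*The map $p'$ is one-to-one.* Suppose $p'(x_1)=p'(x_2)$ with $x_1\ne x_2$. Take disjoint neighbourhoods $O_1,O_2$ of these points. Their images under $p'$ overlap in an open set. For each $\zeta'$ in the overlap, choose $y_i\in O_i$ with $p'(y_i)=\zeta'$.

For all but countably many $\zeta'$, we have $\zeta'\notin N$ and the points $y_1,y_2$ have distinct images in $\Gamma_0$. Then $p(y_1)\neq p(y_2)$ and $K(p(y_1))\parallel K(p(y_2))$. The fibres of $p$ are countable, so this gives uncountably many pairs, contradicting (R2).

Thus $\Gamma_0$ is the graph of a nonconstant holomorphic function $g=p\circ p'^{-1}$ on the domain $\Omega=p'(\mathcal X)$.

*Every boundary point of $\Omega$ is a pole.* Let $\zeta^*\in\partial\Omega$. Since $\Gamma_0$ is closed, $|g|\to\infty$ at every boundary point. On a small disc about $\zeta^*$, consider the function equal to $1/g$ in $\Omega$ and to $0$ elsewhere. It is continuous, and holomorphic off its zero set. By Radó's theorem it is holomorphic. It is not identically zero, so $\zeta^*$ is an isolated zero. Hence $g$ has a pole at $\zeta^*$, and the image of each punctured neighbourhood of $\zeta^*$ contains a neighbourhood of infinity.

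*There are no poles.* Choose $B_0$ so that $K'_{B_0}$ has the smallest order of vanishing at $\zeta^*$. On a small punctured disc, $K'_{B_0}\ne0$ and each $K'_B/K'_{B_0}$ is bounded. By proportionality and (R1), on that punctured disc
$$K_{B_0}\circ g\ne0,\qquad (K_B/K_{B_0})\circ g=K'_B/K'_{B_0}.$$
So $K_{B_0}$ has finitely many zeros, and each $K_B/K_{B_0}$ is bounded near infinity. Write $K_{B_0}=E_0P$, with $E_0$ zero-free and $P$ a polynomial. By Liouville's theorem, each $K_B/E_0$ is a polynomial of degree at most $\deg P$. This contradicts (R3). Therefore $\Omega=\mathbb C$.

Finally, every $(\zeta,\zeta')\in\mathcal P$ satisfies $K(\zeta)\parallel K(g(\zeta'))$. The last claim follows from (R2). ∎

### S2 Proofs of Theorems 1 and 3

For Theorem 1, take $S=(Z,M)$. We omit the argument $B$ when it is the whole space. By Assumption 5 and the Cauchy–Schwarz inequality, the functions $\Lambda(\cdot;B)$ in (3) are entire and bounded in modulus by $\exp\{C'(1+\|t\|^\rho)\}$.

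Define
$$
k(t,u)=e^{t^\top u}\omega(u)\ \text{ under (EF)},\qquad k(t,u)=f_\varepsilon(t-u)\ \text{ under (AN)},
$$
and put $K(t;B)=E\{k(t,U)\mathbb I(S\in B)\}$. Under (EF), $K=\Lambda$. Under (AN), Fourier inversion shows that the density $f_\varepsilon$ is entire and bounded on each tube $\{\|\operatorname{Im}t\|\le r\}$, so $K$ is entire. In both cases $k(t,U)$ is square-integrable, and

$$
P(W\in dw,\,S\in B)=K(T(w);B)\,c(dw).\tag{4}
$$

Under (AN), $c$ denotes the pullback of Lebesgue measure by $T$. The function $K(T(w))$ is positive on a dense open set, so $W$ has full support.

A *coordinate curve* is obtained from $K$ or $\Lambda$ by fixing real values of all coordinates of $t$ but one.

**Step 1: regularity.** For distinct $t^{(1)},\dots,t^{(n)}\in\mathbb C^d$, the functions $k(t^{(i)},\cdot)$ are linearly independent in $L^2(P_U)$. Indeed, $U$ has a density, so a linear relation holds on a set of positive Lebesgue measure. After dividing by $\omega$, it holds everywhere by analyticity. Under (EF), it is then a relation between distinct exponentials. Under (AN), its Fourier transform is such a relation multiplied by a function that is nonzero near the origin. In either case the coefficients vanish.

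Assumption 3 implies that $S$ is complete for $U$. Hence the measures $K(t^{(i)};\cdot)$ are linearly independent, and the same argument applies to $\Lambda$. Every coordinate curve is therefore regular. For (R3), note that polynomials of degree at most $n$ would make any $n+2$ values of the curve dependent.

In Theorem 3, Assumption 6 gives (R1) and (R2) for almost every $W_{-j}$. Suppose (R3) fails for such a curve. Since $\rho<2$, Hadamard's theorem gives $K_B(\zeta)=e^{\alpha\zeta}P_B(\zeta)$ with polynomials $P_B$. Each $K_B$ is bounded on the imaginary axis. This forces $\alpha$ to be real and every $P_B$ to be constant, contradicting (R2).

**Step 2: the scale.** Consider two models with the same observed law. By (4), each expresses $P(S\in B\mid W=w)$ as a ratio. Cross-multiplying, and using continuity and full support, gives
$$
K(T(w);\cdot)\parallel K'(T'(w);\cdot)\qquad\text{for all }w\in\mathcal W.
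$$

Fix $j$, and choose $w_{-j}$ for which both coordinate curves are regular. Apply Lemma 1 to the pairs $(T_j(w_j),T'_j(w_j))$. It yields an entire $g$ with $T_j=g\circ T_j'$ off a countable set, and so everywhere by continuity. By symmetry, $T_j'=\tilde g\circ T_j$ for an entire $\tilde g$. Then $\tilde g\circ g$ is the identity on an interval, and hence on $\mathbb C$. An injective entire function is affine, so $g$ is affine. Its coefficients are real.

A coordinatewise affine change of $T'$ can be absorbed into $U'$ and $b'$, or into $U'$ and $\varepsilon'$, without affecting the assumptions. We therefore take $T'=T$.

**Step 3: the latent law.** We claim that

$$
\Lambda'(t;B)\Lambda(t)=\Lambda(t;B)\Lambda'(t)\qquad\text{for all }t\in\mathbb C^d.\tag{5}
$$

Under (EF), this holds on the open box $T(\mathcal W)$ by Step 2. Under (AN), computing $E\{e^{iy^\top T(W)}\mathbb I(S\in B)\}$ in both models gives
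$$\varphi_\varepsilon(y)\Lambda(iy;B)=\varphi_{\varepsilon'}(y)\Lambda'(iy;B).$$
So (5) holds at $t=iy$ for small real $y$. In both cases it extends to $\mathbb C^d$ by analyticity.

Let $\gamma=\log(\Lambda'/\Lambda)$, a real-analytic function on $\mathbb R^d$. Take a coordinate line on which both curves satisfy (R1). By (5), the restriction of $\Lambda'/\Lambda$ to this line is entire and zero-free. By Hadamard's theorem, $\gamma$ is a polynomial of degree at most $\rho$ along the line.

For each $j$, such lines are dense in $T(\mathcal W)$. As $\rho<2$, it follows that $\partial_j^2\gamma\equiv0$ for every $j$. Thus $\gamma$ is a polynomial, and $\Lambda'=e^\gamma\Lambda$ on $\mathbb C^d$. Applying Hadamard's theorem on each line $\{\zeta v:\zeta\in\mathbb C\}$ with $v\in\mathbb R^d$ shows that $\gamma$ has total degree at most one. Write $\gamma(t)=\alpha^\top t+\kappa$.

By (5) and uniqueness of Laplace transforms, the measure $\omega'(u)P(U'\in du,S\in B)$ is $e^\kappa$ times the translate by $\alpha$ of $\omega(u)P(U\in du,S\in B)$.

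Under (EF), (4) gives $c'=e^{-\gamma(T)}c$. Substitute both identities into
$$
P(U\in du,S\in B,W\in dw)=\omega(u)P(U\in du,S\in B)\,e^{u^\top T(w)}c(dw).
$$
This yields $(U',S,W)\overset d=(U+\alpha,S,W)$.

Under (AN), $\kappa=0$. Also $\varphi_\varepsilon(y)=e^{i\alpha^\top y}\varphi_{\varepsilon'}(y)$ on the dense set where $\Lambda(iy)\neq0$, and hence everywhere. The same conclusion follows. Together with (1), this proves Theorem 3.

**Step 4: the outcome.** For Theorem 1, Assumption 2(i) gives
$$P(Y\in B\mid Z,M)=E\{P(Y\in B\mid U,M)\mid Z,M\}.$$
After relabelling, the two models share the law of $(U,Z,M)$. By Assumption 3 they then share $P(Y\in B\mid U,M)$. By positivity they share $\xi(m)$ for almost every $m$, and (1) completes the proof. ∎

### S3 Proof of Theorem 2

Under Assumption 3, Steps 1 and 2 do not use $\rho<2$. Step 3 now gives $\gamma(t)=\sigma^2t^2/2+\alpha t+\kappa$ with real coefficients. Exchanging the models if necessary, suppose $\sigma^2\ge0$. Let $\mathcal N_u$ be the normal law with mean $u+\alpha$ and variance $\sigma^2$, and define
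$$
Q(du'\mid u)=e^\kappa\,\omega(u)\,\omega'(u')^{-1}\,\mathcal N_u(du').
$$

This is a probability kernel. Under (AN), that is immediate because $\kappa=0$. Under (EF), it follows from
$$
\int e^{\kappa+b'(u')}\mathcal N_u(du')=\int e^{uT(w)+\gamma(T(w))}c'(dw)=e^{b(u)}.
$$

Uniqueness of Laplace transforms gives
$$P(U'\in du',S\in B)=\int Q(du'\mid u)\,P(U\in du,S\in B).$$
We may therefore couple the models by drawing $U'$ from $Q(\cdot\mid U)$, independently of $(Z,M)$ given $U$.

Put $\bar\mu(m,u)=\int\mu'(m,u')Q(du'\mid u)$. By Jensen's inequality, $\bar\mu(M,U)$ is square-integrable. Assumption 2(i), applied in each model, gives
$$
E\{\mu(M,U)\mid Z,M\}=E(Y\mid Z,M)=E\{\mu'(M,U')\mid Z,M\}=E\{\bar\mu(M,U)\mid Z,M\}.
$$
By completeness, $\mu(M,U)=\bar\mu(M,U)$ almost surely. By positivity, for almost every $m$,
$$\xi(m)=E\{\bar\mu(m,U)\}=E\{\mu'(m,U')\}=\xi'(m).\qquad\blacksquare$$

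### S4 Proof of Proposition 1

Fix $j$ and a real $t_{-j}$, and write $k_\zeta=k((\zeta,t_{-j}),\cdot)$. Put $p_0=1$ and $K_i(\zeta)=\int p_ik_\zeta\,dP_U$ for $i=0,1,2$. It suffices to verify (R1) and (R2) for these three functions.

The function $K_0$ is nonrandom and has countably many zeros. Since $p_1$ is diffuse, $K_1$ is almost surely nonzero at all of them. This gives (R1).

Next define
$$
\Delta_i(\zeta,\zeta')=K_i(\zeta)K_0(\zeta')-K_i(\zeta')K_0(\zeta)=\int p_i\{K_0(\zeta')k_\zeta-K_0(\zeta)k_{\zeta'}\}\,dP_U.
$$
Call $(\zeta,\zeta')$ *admissible* if $\zeta\ne\zeta'$ and $K_0$ does not vanish at both points. At an admissible pair, the function in braces is nonzero, by the linear independence shown in Step 1.

Consequently $\Delta_1\not\equiv0$ almost surely, and its zero set is a countable union of irreducible curves. Condition on $p_1$. Each such curve other than the diagonal contains only countably many inadmissible pairs, so we can choose an admissible pair on it. Almost surely, $\Delta_2$ is nonzero at all the chosen pairs. It then has only countably many zeros on each of these curves. This gives (R2).

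It remains to let $t_{-j}$ vary. The set of $(p_1,p_2,t_{-j})$ at which (R1) fails is a projection of a Borel set. The set at which (R2) fails consists of the points where a Borel set has an uncountable section. Both are Suslin sets, and hence universally measurable (Kechris, 1995, Section 29). Fubini's theorem, with the law of $T_{-j}(W_{-j})$, finishes the proof. ∎

### S5 Proof of Theorem 4

Given $(X,V(0),V(1))$, the variable $M(0)$ depends only on the errors of $Z$ and $M$. The variables $Y(1,m)$ depend only on the errors of $W$ and $Y$. These errors are independent, so
$$E\{Y(1,M(0))\}=E(\Phi^\top\Pi).$$

The law of $V(a)$ given $X$ is that of $V$ given $(A=a,X)$. Within each stratum, Theorem 1 or 3 identifies the laws of $(\mu(m,U))_m$ and $(P(M=m\mid U))_m$, since these are unchanged by relabelling $U$. Averaging over $L$ identifies the laws of $(X,\Phi)$ and $(X,\Pi)$. Thus the stated set contains every feasible value.

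Conversely, take any joint law of $(X,\Phi,\Pi)$ with these margins. Draw $V(1)$ from its true conditional law given $(X,\Phi)$, and draw $V(0)$ from its true conditional law given $(X,\Pi)$. The resulting conditional law of $(V(0),V(1))$ given $X$ can be generated by a measurable function of $X$ and an independent uniform error. Use this function as the structural equation for $V$, and keep all other equations.

The law of all factual variables, including $U$, is unchanged, so every assumption continues to hold. This proves sharpness, whether or not $U$ is observed.

For binary $M$, we have $\Phi^\top\Pi=\Phi_0+(\Phi_1-\Phi_0)\Pi_1$. The endpoints are attained by the conditionally countermonotone and comonotone couplings, and the intermediate values by their mixtures. ∎

### S6 Proof of Theorem 5

We use the theorem of Edrei and Fuchs (1964). Let $f$ and $g$ be entire, suppose the zeros of $f$ have positive exponent of convergence, and suppose $g$ is not a polynomial. Then the zeros of $f\circ g$ have infinite exponent of convergence.

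**Limits of the estimator.** Half-lines form a Vapnik–Chervonenkis class. Hence, almost surely, $D_n(\eta_0)\le n^{-1/3}$ eventually, and the empirical distribution function of $W$ converges uniformly. We work on this event. The second property implies that $P_n-P\to0$ uniformly over functions of $W$ with uniformly bounded supremum and variation.

Every subsequence of $\hat\eta$ has a further subsequence along which $\hat\tau\to\tau^*$ pointwise, $\hat\lambda\to\lambda^*$ weakly and $\hat p\to p^*$ uniformly. This follows from the theorems of Helly, Prokhorov and Arzelà–Ascoli. The limit is a candidate.

Each $\hat r_s$ is a uniformly Lipschitz function of the bounded monotone function $\hat\tau$, and $\hat r_s\to r_s^*$ pointwise. Since $D_n(\hat\eta)+D_n(\eta_0)\to0$, we obtain $r^*_s(W)=P(S=s\mid W)$ almost surely.

**The limit has the correct scale.** Let $K_s$ and $K_s^*$ be the Laplace transforms of $p_s\lambda_0$ and $p_s^*\lambda^*$. Write $K_+$ and $K_+^*$ for their sums over $s$. The curve $K$ is regular by Step 1. Apply Lemma 1 to the pairs $(T(w),\tau^*(w))$. It gives a nonconstant entire $g$ with $T=g\circ\tau^*$ almost surely and
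$$
K^*_s(\zeta)=R(\zeta)\,K_s(g(\zeta))\quad\text{for all }s.
$$
By (R1), $R$ is entire. Since $K_+^*$ has order at most one, the zeros of $K_+\circ g$ have exponent of convergence at most one.

The zeros of $K_+$ have exponent exactly one. Otherwise, Hadamard factorization would give $K_+(\zeta)=e^{\alpha\zeta}P(\zeta)$ with $\alpha$ real and $P$ of order less than one. The function $P$ would be bounded on the imaginary axis, and hence constant by the Phragmén–Lindelöf principle. Then $\lambda_0$ would be a point mass, which is excluded.

By the Edrei–Fuchs theorem, $g$ is a polynomial. The zeros of $K_+\circ g$ then have exponent $\deg g$, so $g$ is affine. The monotone function $\tau^*$ thus agrees with the continuous function $g^{-1}\circ T$ on a dense set, and hence everywhere. The normalization at $w_1$ and $w_2$ makes $g$ the identity.

**The limit has the correct latent law.** We now have $K_s^*=RK_s$, so
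$$
J(\lambda^*)=J(\lambda_0)+\sum_{R(\zeta)=0}(1+|\zeta|)^{-2}.
$$
Hurwitz's theorem and the definition of $\hat\eta$ give
$$J(\lambda^*)\le\liminf J(\hat\lambda)\le J(\lambda_0)<\infty.$$
Hence $R$ has no zeros, and Hadamard's theorem gives $R(\zeta)=e^{\alpha\zeta}$ with $\alpha$ real. The measures $p_s^*\lambda^*$ are therefore a common translate of the measures $p_s\lambda_0$.

Finally, $\hat\mu\to\mu^*$ uniformly, because the mediator probabilities are at least $1/H$. The bounded variation argument above gives
$$
\hat\xi(m)\to E\int\mu^*(m,u)\,\lambda^*(du\mid W)=E[E\{\mu(m,U)\mid W\}]=\xi(m).
$$
The limit is the same along every subsequence, which proves the theorem. ∎
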